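\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\dH}{\mathbb{H}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\psl}{PSL(2,\dR)}

\title{The Thurston boundary in the compactification of representation spaces of surface groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M.~Wolff proved that, for a closed surface of genus $g\geq 4$, the Thurston
boundary of the Teichm\"uller space is a closed, nowhere dense subset of the
boundary of every other component of the space of representations in $\psl$.
We give a short proof, valid for all $g\geq 2$. A single explicit family of
representations, obtained by gluing pairs of pants and twisting, gives both the
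inclusion and the nowhere density.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, and let
$\Gamma=\pi_1\Sigma_g$. The isometry group of the hyperbolic plane $\dH^2$ acts
by conjugation on $Hom(\Gamma,\psl)$. As in \cite{Wolff}, we write $m_g^u$ for
the biggest Hausdorff quotient of the orbit space.

Each representation $\rho$ has an Euler class $e(\rho)\in\dZ$, whose absolute
value descends to $m_g^u$. By a theorem of W.~Goldman \cite{Goldman}, the
connected components of $m_g^u$ are the sets
\[ m_{g,k}^u=\{[\rho] \,:\, |e(\rho)|=k\},\qquad 0\leq k\leq 2g-2, \]
and $m_{g,2g-2}^u$ is the Teichm\"uller space.

W.~Thurston compactified the Teichm\"uller space by a sphere \cite{FLP}. The
work of J.~Morgan and P.~Shalen \cite{MorganShalen}, M.~Bestvina
\cite{Bestvina} and F.~Paulin \cite{Paulin88} extends this to a
compactification $\overline{m_g^u}$ of the whole space, by actions of $\Gamma$
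on $\dR$-trees. We denote by $\partial m_g^u$ the set of ideal points, and by
$\partial m_{g,k}^u$ the set of those which lie in the closure of $m_{g,k}^u$.
Our purpose is to prove the following statement.

\begin{theo}\label{main}
Let $g\geq 2$ and $0\leq k\leq 2g-3$. Then $\partial m_{g,2g-2}^u$ is a closed
and nowhere dense subset of $\partial m_{g,k}^u$.
\end{theo}

For $g\geq 4$ this is the main theorem of M.~Wolff (\cite{Wolff}, theorem 1.1),
who expected it to hold in genus $2$ and $3$ as well. Since the closures of the
connected sets $m_{g,k}^u$ all contain the Thurston boundary, we get:

\begin{cor}
The space $\overline{m_g^u}$ is connected for every $g\geq 2$.
\end{cor}

The proof in \cite{Wolff} first finds one point common to the two boundaries.
This step uses results of G.~Baumslag and Z.~Sela on morphisms to free groups,
the faithful representations of J.~DeBlois and R.~Kent \cite{dBK}, the Margulis
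lemma, and R.~Skora's theorem \cite{Skora}. The inclusion is then deduced from
the minimality of the action of the mapping class group on the Thurston
boundary. Nowhere density requires a further theorem, proved there, that each
component has one end.

We need none of these results. Besides the classical descriptions of the
compactification and of the Thurston boundary, we use only the additivity of
the Euler class and its value on a hyperbolic pair of pants. We approximate
weighted pants decompositions directly. In the following statement, $\ell_T$ is
the translation length function of a tree $T$, brackets denote projective
classes, and $i$ is the geometric intersection number.

\begin{prop}\label{approx}
Let $g\geq 2$ and $0\leq k\leq 2g-3$. Let $c_1,\ldots,c_{3g-3}$ be the curves
of a pants decomposition of $\Sigma_g$, and let $\lambda=\sum w_jc_j$, where the
$w_j$ are positive integers. There is a sequence of trees
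$T_n\in\partial m_{g,k}^u$, on none of which $\Gamma$ acts faithfully, such
that $[\ell_{T_n}]$ converges to $[i(\lambda,\cdot)]$.
\end{prop}

Weighted pants decompositions are dense in the Thurston boundary, and all the
actions in that boundary are faithful. Thus this proposition yields both parts
of theorem \ref{main} at once.

The idea is that the half-turns about the midpoints of the sides of a triangle
define a representation of the group of a pair of pants, of Euler class $0$.
This representation has a kernel if the three angles equal $\pi/(3n)$, but it
becomes discrete and faithful when the triangle becomes ideal. We glue $2g-2-k$
copies of it to $k$ hyperbolic pairs of pants, and twist along $\lambda$. The
kernel survives in the limit tree $T_n$. On the other hand, discreteness and
faithfulness for $n=\infty$ prevent any cancellation in the leading term of a
given trace, as soon as $n$ is large.

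Several ingredients have appeared before. Assembling representations from pairs
of pants of Euler class $0$ and $\pm1$ goes back to \cite{Goldman}, and is
carried out explicitly by F.~Gu\'eritaud, F.~Kassel and M.~Wolff \cite{GKW} and
by J.~March\'e and M.~Wolff \cite{MW}. The leading term computation is the one
used by P.~Shalen \cite{Shalen} to represent amalgamated products. The relation
between intersection numbers and the degree of a trace in a twist parameter is
found in the work of L.~Charles and J.~March\'e (\cite{CM}, theorem 5.1).
Kernels are produced from elliptic elements of finite order by L.~Funar and
M.~Wolff \cite{FW}, and a kernel is already used in \cite{Wolff} to recognize a
tree outside the Thurston boundary. Our contribution is to combine these ideas
in one family, whose non faithful limit trees accumulate on the Thurston
boundary.

\medskip

Section \ref{prelim} states the classical results that we use. Section
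\ref{degen} constructs the family and proves proposition \ref{approx} and
theorem \ref{main}. The oriented compactification, which is the other subject
of \cite{Wolff}, plays no role here.

\section{Preliminaries}\label{prelim}

\subsection{Ideal points and length functions}

For an isometric action $\rho$ of $\Gamma$ on a metric space, put
$\ell_\rho(\gamma)=\inf_x d(x,\rho(\gamma)x)$. For an action on a tree $T$ we
write $\ell_T$. For a representation in $\psl$ we have
\begin{equation}\label{length}
\ell_\rho(\gamma)
=2\,\mathrm{arccosh}\max\left(1,\tfrac12|\mathrm{Tr}\,\rho(\gamma)|\right),
\end{equation}
which is a continuous function on $m_g^u$. Let $\dP$ be the quotient of
$[0,\infty)^\Gamma\smallsetminus\{0\}$, with the topology of pointwise
convergence, by the positive scalars. It is a Hausdorff space.

The ideal points of $\overline{m_g^u}$ are normalized minimal actions on
$\dR$-trees, which either fix no end or are actions on a line. They are limits
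of rescaled actions on $\dH^2$ in the equivariant Gromov topology. In
particular, if $[\rho_j]\to T$ and $x\in T$, then $d(x,\gamma x)$ is a limit of
rescaled distances $d(x_j,\rho_j(\gamma)x_j)$ with $x_j\in\dH^2$. Hence:
\begin{equation}\label{kernel}
\text{an element killed by every $\rho_j$ acts trivially on $T$.}
\end{equation}
We use the standard comparison between this compactification and the one by
length functions.

\begin{theo}[\cite{MorganShalen,Bestvina,Paulin88,CullerMorgan,Paulin89}]\label{BP}
The space $\overline{m_g^u}$ is compact and metrizable, and $m_g^u$ is open in
it. The map $T\mapsto[\ell_T]$ is a homeomorphism from $\partial m_g^u$ onto a
compact subset of $\dP$. If a sequence $[\rho_j]$ in $m_g^u$ converges to an
ideal point $T$, then $[\ell_{\rho_j}]\to[\ell_T]$.
\end{theo}

Accordingly, we regard $\partial m_g^u$ as a subset of $\dP$.

\subsection{The boundary of the Teichm\"uller space}

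For an essential simple closed curve $c$ and $\gamma\in\Gamma$, let
$i(c,\gamma)$ be the geometric intersection number of $c$ with the free
homotopy class of $\gamma$. We extend it linearly to weighted multicurves.

\begin{theo}[W.~Thurston, J.~Morgan, P.~Shalen; see \cite{FLP,MorganShalen,Otal}]\label{Th}
The classes $[i(c,\cdot)]$, where $c$ is an essential simple closed curve, form
a dense subset of $\partial m_{g,2g-2}^u$. In every tree of
$\partial m_{g,2g-2}^u$, the stabilizer of a non degenerate arc is cyclic.
\end{theo}

The kernel of an action on such a tree fixes an arc, so it is a cyclic normal
subgroup of $\Gamma$, hence trivial. Thus \emph{every action in
$\partial m_{g,2g-2}^u$ is faithful}.

\subsection{Euler class}\label{Euler}

Let $P$ be an oriented pair of pants, with base point $*$ and a marked point on
each boundary component. For $r=1,2,3$, let $b_r$ be the $r$-th boundary loop,
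based at its marked point and oriented as the boundary of $P$. Choose arcs
$v_r$ from $*$ to the marked points so that the loops
$\delta_r=v_rb_rv_r^{-1}$ give the usual presentation
\[ \pi_1P=\langle\delta_1,\delta_2,\delta_3\mid\delta_1\delta_2\delta_3=1\rangle. \]

A hyperbolic element of $\psl$ has a \emph{canonical lift} to the universal
cover, obtained by following its one-parameter subgroup from the identity.
Suppose that $\sigma\colon\pi_1P\to\psl$ sends each $\delta_r$ to a hyperbolic
element. The product of the canonical lifts of $\sigma(\delta_1)$,
$\sigma(\delta_2)$, $\sigma(\delta_3)$ lies in the centre $\dZ$ of the
universal cover. This integer is the Euler class $e(\sigma)$.

We need two properties (\cite{Goldman}, section 3; see also \cite{GKW}, section
2.3). First, the holonomy of a hyperbolic pair of pants with geodesic boundary
has Euler class $\pm1$. Second, if a representation of $\Gamma$ is hyperbolic
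on the curves of a pants decomposition, then its Euler class is the sum of the
Euler classes of its restrictions to the pairs of pants.

\section{Degenerations along a pants decomposition}\label{degen}

\subsection{Two families of pairs of pants}

In this subsection, $n$ ranges over $\{2,3,\ldots\}\cup\{\infty\}$.

\begin{lem}\label{pants}
There are numbers $a_n>0$ and representations
$\tau_n,\varphi_n\colon\pi_1P\to\psl$ with the following properties.
\begin{enumerate}
\item[(1)] All the $\tau_n(\delta_r)$ and $\varphi_n(\delta_r)$ are hyperbolic
of translation length $a_n$. Moreover $\tau_n\to\tau_\infty$ and
$\varphi_n\to\varphi_\infty$.
\item[(2)] $e(\tau_n)=0$ and $e(\varphi_n)=\pm1$.
\item[(3)] $\tau_\infty$ and $\varphi_\infty$ are discrete and faithful.
\item[(4)] If $n$ is finite, $\tau_n$ is not faithful.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta_n\subset\dH^2$ be an equilateral triangle with angles $\pi/(3n)$,
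with a fixed centre and with vertices on three fixed rays from this centre. The
triangle $\Delta_\infty$ is ideal. Let $p_r$ be the projection of the centre on
the $r$-th side; for finite $n$ it is the midpoint of that side. Let $s_r$ be
the half-turn about $p_r$, and put
\[ \tau_n(\delta_1)=s_1s_2,\qquad \tau_n(\delta_2)=s_2s_3,\qquad
\tau_n(\delta_3)=s_3s_1. \]
These elements are hyperbolic, of translation length $a_n=2d(p_1,p_2)$. As
$n\to\infty$, the points $p_r$ converge to those of $\Delta_\infty$, so
$\tau_n\to\tau_\infty$ and $a_n\to a_\infty$.

Let $\varphi_n$ be the holonomy of the hyperbolic pair of pants whose three
boundary geodesics have length $a_n$. It is discrete and faithful, of Euler
class $\pm1$. This pair of pants is the double of a right-angled hexagon which
depends continuously on $a_n$, so we can choose the holonomies so that
$\varphi_n\to\varphi_\infty$. It remains to prove (2), (3) and (4) for
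$\tau_n$.

(2) For $p\in\dH^2$, let $\tilde s(p)$ be the lift of the half-turn about $p$
defined by the path of rotations about $p$ of angles from $0$ to $\pi$. As $q$
moves away from $p$ along a geodesic, $\tilde s(p)\tilde s(q)^{-1}$ is a
continuous path starting at the identity, which lies over the group of
translations along this geodesic. Hence it consists of canonical lifts. The
product which defines $e(\tau_n)$ is therefore
\[ \tilde s(p_1)\tilde s(p_2)^{-1}\cdot\tilde s(p_2)\tilde s(p_3)^{-1}\cdot
\tilde s(p_3)\tilde s(p_1)^{-1}=1. \]

(3) The complement of $\Delta_\infty$ consists of three disjoint open
half-planes $H_1,H_2,H_3$, and $s_r$ exchanges the two sides of $\partial H_r$.
By induction on its length, a non empty reduced word in the involutions
$s_1,s_2,s_3$ sends the interior of $\Delta_\infty$ into the half-plane indexed
by its first letter. So these involutions generate a discrete group, isomorphic
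to $\dZ/2*\dZ/2*\dZ/2$. Its subgroup of even words is freely generated by
$s_1s_2$ and $s_2s_3$.

(4) Let $n$ be finite, and let $x$ be the vertex common to the first and third
sides of $\Delta_n$. Each $s_r$ exchanges the endpoints of the $r$-th side, so
$s_1s_2s_3$ fixes $x$. The triangles $\Delta_n$, $s_1\Delta_n$,
$s_1s_2\Delta_n$, $s_1s_2s_3\Delta_n$ follow one another around $x$, each
adjacent to the next. Hence $s_1s_2s_3$ is a rotation of angle $\pm\pi/n$.
Since $\tau_n(\delta_1\delta_3\delta_2)=(s_1s_2s_3)^2$, the representation
$\tau_n$ kills
\[ (\delta_1\delta_3\delta_2)^n
=(\delta_1\delta_2^{-1}\delta_1^{-1}\delta_2)^n, \]
which is non trivial in the free group $\pi_1P$.
\end{proof}

Put
\[ D(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \]
Let $(\sigma_n)$ be one of the two families $(\tau_n)$, $(\varphi_n)$. For
$r=1,2,3$, choose $F_{r,n}\in\psl$ such that
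\[ \sigma_n(\delta_r)=F_{r,n}D(a_n)F_{r,n}^{-1}
\qquad\text{and}\qquad F_{r,n}\to F_{r,\infty}. \]
This is possible because the oriented axes of the $\sigma_n(\delta_r)$
converge. To a path $\alpha$ in $P$, from the $r$-th marked point to the
$r'$-th one, we associate
\[ M_n(\alpha)=F_{r,n}^{-1}\,\sigma_n(v_r\alpha v_{r'}^{-1})\,F_{r',n}. \]
This depends only on the homotopy class of $\alpha$ with fixed endpoints, and
is multiplicative under concatenation. We have $M_n(b_r)=D(a_n)$ and
$M_n(\alpha)\to M_\infty(\alpha)$. We call $\alpha$ \emph{essential} if it is
not homotopic, with fixed endpoints, to a power of some $b_r$.

\begin{lem}\label{entry}
If $\alpha$ is essential, the upper right entry of $M_n(\alpha)$ is non zero
for all large enough $n$.
\end{lem}

\begin{proof}
By continuity it suffices to treat $n=\infty$. Suppose that this entry of
$M=M_\infty(\alpha)$ vanishes. Then, in the upper half-plane model, $M$ fixes
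$0$, the repelling point of $D(a_\infty)$. So $D(a_\infty)$ and
$MD(a_\infty)M^{-1}$ have the same repelling point. Conjugating by
$F_{r,\infty}$, we see that the same holds for $\sigma_\infty(\delta_r)$ and
$\sigma_\infty(h\delta_{r'}h^{-1})$, where $h=v_r\alpha v_{r'}^{-1}$.

In a discrete group, two hyperbolic elements with a common fixed point have the
same axis (\cite{Beardon}, theorem 5.1.2). Our two elements also translate in
the same direction and by the same length, so they are equal. By faithfulness,
$h\delta_{r'}h^{-1}=\delta_r$. The three $\delta_r$ are distinct in homology,
so $r=r'$. Now $h$ commutes with $\delta_r$, which belongs to a basis of the
free group $\pi_1P$. Hence $h$ is a power of $\delta_r$, and $\alpha$ is not
essential.
\end{proof}

\subsection{Gluing and twisting}

Fix $k$ and $\lambda=\sum w_jc_j$ as in proposition \ref{approx}, and mark a
point on each $c_j$. Cut $\Sigma_g$ along these curves, and identify each of
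the $2g-2$ pieces with $P$, respecting orientations and marked points. Assign
the family $(\varphi_n)$ to $k$ of the pieces, and the family $(\tau_n)$ to the
others. Since $k\leq 2g-3$, at least one piece carries $(\tau_n)$.

Let $n$ be finite and $t\in\dR$. Up to homotopy, a loop in $\Sigma_g$ is a
succession of paths in the pieces and of crossings of the curves $c_j$ at their
marked points. We define its holonomy as the product, in the same order, of
\begin{itemize}
\item $M_n(\alpha)$ for a path $\alpha$ in a piece, computed with the family
assigned to that piece;
\item $JD(w_jt)$ for a crossing of $c_j$, in either direction.
\end{itemize}
By van Kampen's theorem, two relations have to be checked at each $c_j$. The
two opposite crossings must be mutually inverse; this holds because $JD(w_jt)$
is an involution in $\psl$. A crossing must conjugate the boundary loop on one
side to the inverse of the boundary loop on the other side; this holds because
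$JD(w_jt)$ conjugates $D(a_n)$ to $D(-a_n)$.

We thus obtain a representation $\rho_{n,t}\colon\Gamma\to\psl$. Its
restriction to each piece is conjugate in $\psl$ to $\varphi_n$ or to $\tau_n$,
according to the assignment. By lemma \ref{pants}(2) and additivity,
\begin{equation}\label{component}
[\rho_{n,t}]\in m_{g,k}^u.
\end{equation}
The fundamental group of each piece injects in $\Gamma$. So by lemma
\ref{pants}(4) there is $\eta_n\in\Gamma\smallsetminus\{1\}$ such that
\begin{equation}\label{eta}
\rho_{n,t}(\eta_n)=1\quad\text{for all }t.
\end{equation}

\begin{lem}\label{growth}
Let $\gamma\in\Gamma$. For every finite $n$, the limit
\[ L_n(\gamma)=\lim_{t\to+\infty}\frac{\ell_{\rho_{n,t}}(\gamma)}{t} \]
exists and is finite. For all large enough $n$, depending on $\gamma$, it
equals $i(\lambda,\gamma)$.
\end{lem}

\begin{proof}
If $\gamma$ is freely homotopic into one piece, then
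$\ell_{\rho_{n,t}}(\gamma)$ does not depend on $t$, and
$L_n(\gamma)=0=i(\lambda,\gamma)$.

Otherwise, choose a hyperbolic metric for which the $c_j$ are geodesic, and
represent $\gamma$ by a closed geodesic. It crosses successively some curves
$c_{j_1},\ldots,c_{j_q}$, where $q\geq1$ and
$w_{j_1}+\cdots+w_{j_q}=i(\lambda,\gamma)$. Slide the crossing points along
these curves to the marked points. The loop is then cut into paths
$\alpha_1,\ldots,\alpha_q$ in the pieces, which are essential because geodesics
form no bigons. The element $\rho_{n,t}(\gamma)$ is conjugate to
\[ M_n(\alpha_1)JD(w_{j_1}t)\cdots M_n(\alpha_q)JD(w_{j_q}t). \]

Lift each $M_n(\alpha_\nu)$ to $SL(2,\dR)$ and put $u=e^{t/2}$, so that
$D(w_jt)=\mathrm{diag}(u^{w_j},u^{-w_j})$. The trace of this product is a
Laurent polynomial $f_n(u)$, of degree at most $i(\lambda,\gamma)$. By
(\ref{length}), the limit $L_n(\gamma)$ exists and equals $\max(0,\deg f_n)$,
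with the convention $\deg 0=-\infty$.

All the weights are positive, so the only way to obtain the monomial
$u^{i(\lambda,\gamma)}$ is to take the upper left entry of each diagonal
factor. Its coefficient in $f_n$ is therefore
\[ \prod_{\nu=1}^q\bigl(M_n(\alpha_\nu)J\bigr)_{11}
=\prod_{\nu=1}^q M_n(\alpha_\nu)_{12}. \]
By lemma \ref{entry}, this is non zero for all large enough $n$.
\end{proof}

\subsection{The Thurston boundary is nowhere dense}

\begin{proof}[Proof of proposition \ref{approx}]
Choose $\gamma_0$ with $i(\lambda,\gamma_0)>0$. By lemma \ref{growth},
$L_n(\gamma_0)>0$ for all large $n$; we consider only these values of $n$. Then
$\ell_{\rho_{n,t}}(\gamma_0)\to\infty$ as $t\to+\infty$, so $[\rho_{n,t}]$
leaves every compact subset of $m_g^u$. By compactness of $\overline{m_g^u}$
and (\ref{component}), it converges to some $T_n\in\partial m_{g,k}^u$ along a
sequence of values of $t$ tending to $+\infty$.

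By (\ref{kernel}) and (\ref{eta}), the non trivial element $\eta_n$ acts
trivially on $T_n$. By theorem \ref{BP}, $[\ell_{T_n}]=[L_n]$. Finally, $L_n$
converges pointwise to $i(\lambda,\cdot)$ by lemma \ref{growth}, so
$[\ell_{T_n}]\to[i(\lambda,\cdot)]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The sets $\partial m_{g,k}^u$ and $\partial m_{g,2g-2}^u$ are compact, hence
closed in $\dP$. Let $Z\subset\partial m_{g,k}^u$ be the closure of
$\partial m_{g,k}^u\smallsetminus\partial m_{g,2g-2}^u$. Since the actions in
$\partial m_{g,2g-2}^u$ are faithful, proposition \ref{approx} shows that $Z$
contains $[i(\lambda,\cdot)]$ for every pants decomposition $\lambda$ with
positive integer weights.

Any essential simple closed curve $c_1$ belongs to a pants decomposition
$c_1,\ldots,c_{3g-3}$. If $\lambda_N=Nc_1+c_2+\cdots+c_{3g-3}$, then
$\frac1N\,i(\lambda_N,\cdot)$ converges to $i(c_1,\cdot)$ as $N\to\infty$.
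Hence $[i(c_1,\cdot)]\in Z$. These classes are dense in the Thurston boundary
by theorem \ref{Th}, so
\[ \partial m_{g,2g-2}^u\ \subset\ Z
=\overline{\partial m_{g,k}^u\smallsetminus\partial m_{g,2g-2}^u}
\ \subset\ \partial m_{g,k}^u. \]
Thus the closed set $\partial m_{g,2g-2}^u$ is contained in
$\partial m_{g,k}^u$, and has empty interior in it.
\end{proof}

\end{document}
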